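\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{Restated}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }
  {\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{Restated}
\newtheorem{restated}{Theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Commutators of compact operators]{Commutators of compact operators,
$\LL_p$-spaces and the Argyros--Haydon space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pearcy and Topping asked whether every compact operator on a Hilbert space is a
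commutator of two compact operators, and Z.~Liu has recently shown that it is. We prove that
the same holds, with a bound on the norms of the factors, on every infinite-dimensional
real or complex $\LL_p$-space, $1\leq p\leq\infty$. This includes $c_0$, $\ell_p$,
$L_p(\mu)$ and $C(K)$. It also settles the commutator problem for the
Argyros--Haydon space: the commutators on this space are exactly the compact operators.
The proof uses finite rank projections along which the trace of the given operator
is constant, and a dimension-free commutator estimate for
trace zero operators which are spread over many coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Recall that an operator on a Banach space $X$ is a {\sl commutator} if it equals
$[B,C]=BC-CB$ for some bounded operators $B,C$ on $X$. By Wintner's theorem the unit of a
Banach algebra is never a commutator. So neither is $\lambda I+S$, where $\lambda\neq0$ and $S$
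lies in a proper closed ideal. A space on which all other operators are
commutators is called a {\sl Wintner space} (see Section 3.2.3 of \cite{tarbard}).

For example, $\ell_2$ is a Wintner space by the theorem of Brown and Pearcy \cite{bp}. So are
$\ell_p$ for $1\leq p\leq\infty$ (\cite{apostol, dosev, dj}) and $L_p$ for $1\leq p<\infty$
(\cite{djs}). In particular all compact operators on these spaces are commutators, which for
$\ell_2$ goes back to \cite{bhp}. The proofs depend on an isomorphism between $X$ and an
infinite direct sum of copies of $X$, and on the shifts which come with such a sum.

Two problems appear when these shifts are not available. The first arises if both
factors are required to be compact. Pearcy and Topping \cite{pt} asked in 1971 whether every compact operator
on a Hilbert space is a commutator of two compact operators. Anderson \cite{anderson} proved this for
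a rank one projection, and further classes of operators were treated in \cite{bpw, dk, lppw}.
The question was recently answered affirmatively, for the separable complex
Hilbert space and with a norm estimate, by Z.~Liu \cite{liu}.

The second arises if the space has no decomposition of the above kind. One of the problems raised by
W.~B.~Johnson and his coauthors in connection with \cite{cjz, dj} is whether compact
operators on an infinite-dimensional Banach space must be commutators. The natural test case is
the space $\mathfrak X_{AH}$ of Argyros and Haydon \cite{ah}. It is a hereditarily indecomposable
$\LL_\infty$-space on which every operator is a scalar multiple of the identity plus a compact operator.
Here the two problems coincide, because every commutator on $\mathfrak X_{AH}$ is a commutator of
two compact operators. A positive answer is equivalent to $\mathfrak X_{AH}$ being a Wintner space.

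Our first main result solves the Pearcy--Topping problem for all $\LL_p$-spaces.
These are the spaces $X$ for which there is $\rho$ such that each finite-dimensional
subspace of $X$ is contained in a subspace $\rho$-isomorphic to some $\ell_p^m$.
They need not be separable, and the scalars may be real or complex.

\begin{restated}[\ref{lp-main}]
Let $X$ be an infinite-dimensional $\LL_p$-space, where $1\leq p\leq\infty$. There is a constant
$K$ such that every compact operator $T$ on $X$ equals $[B,C]$ for some compact
operators $B,C$ on $X$ with $\|B\|\|C\|\leq K\|T\|$.
\end{restated}

The case $p=2$ over the complex field is Liu's theorem. For $p\neq 2$ the statement is,
to our knowledge, new already for $\ell_p$, $c_0$, $L_p$ and $C[0,1]$. The case $p=\infty$ yields
a complete description of the commutators on several spaces with few operators:

\begin{restated}[\ref{ah-main}]
Let $X$ be an infinite-dimensional $\LL_\infty$-space whose Calkin algebra is commutative.
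An operator on $X$ is a commutator if and only if it is compact. In particular this holds for
$\mathfrak X_{AH}$, which is therefore a Wintner space.
\end{restated}

We use only two properties of $\LL_p$-spaces. For a finite-dimensional
normed space $F$ put
$$\gamma(F)=\inf\{\|U\|\|V\|:\ U:X\rightarrow F,\ V:F\rightarrow X,\ UV=I_F\}.$$
We call $X$ {\sl locally $p$-divisible} if there is $\lambda$ such that
$\gamma(\ell_p^N(F))\leq\lambda\gamma(F)$ for all $F$ and $N$. A projection $Q$
{\sl covers} an operator $S$ if $QS=SQ=S$. We say that $X$ {\sl has bounded covers} if there is
$\lambda$ such that each finite rank operator on $X$ is covered by a finite rank projection of norm at
most $\lambda$. The general form of Theorem \ref{lp-main} is:

\begin{restated}[\ref{general-main}]
Let $X$ be an infinite-dimensional Banach space which has bounded covers and is locally
$p$-divisible for some $1\leq p\leq\infty$. There is a constant $K$ such that every compact
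operator $T$ on $X$ equals $[B,C]$ for some compact operators $B,C$ on $X$ with
$\|B\|\|C\|\leq K\|T\|$.
\end{restated}

This applies also when $X$ is a reflexive Schatten class, the space of compact operators on $\ell_2$, or
$L_p(L_q)$ with $1<p,q<\infty$ (Corollary \ref{other-spaces}). For operators of finite rank less is needed:

\begin{restated}[\ref{finite-main}]
If $X$ contains uniformly complemented copies of the spaces $\ell_p^N$ for some
$1\leq p\leq\infty$, then every finite rank operator on $X$ is a commutator of two compact operators.
\end{restated}

Let us explain the difficulty in Theorem \ref{general-main}. It is standard to cut $T$ into blocks, write each
diagonal block as a commutator, and deal with the other blocks by separating the spectra of the
blocks of $B$ (\cite{rosenblum, bp}). If $B$ is to be compact, only finite-dimensional
blocks can be shifted by nonzero scalars. The corresponding blocks of $T$ must then have trace zero, and they must be
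commutators with bounds independent of the dimension. For the Euclidean norm such bounds were asked for in \cite{jos}
and obtained recently in \cite{swz, tran}. We know of no such result for the other $\ell_p$ norms,
and we use none. Instead we enlarge each block by many coordinates on which the
compression of $T$ is exactly zero, and spread the block evenly over them. The resulting
matrix has a paving into $k$ pieces of relative norm $1/k$, and at this rate the planar grid used in
\cite{jos} gives a dimension-free bound. The traces are made to vanish by a suitable choice of the
projections, except in the first block, which is handled by Anderson's matrices.

We do not decide whether compact operators are commutators on arbitrary Banach spaces.
Our argument also uses a single exponent $p$ throughout, and so it leaves open the following:

\begin{question}
Let $1\leq p<q<\infty$. Is every compact operator on $\ell_p\oplus\ell_q$ a commutator of two compact operators?
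\end{question}

The paper is organized as follows. In Section 2 we verify the two properties above for $\LL_p$-spaces, and we
construct zero compressions and projections with a fixed trace. Section 3 contains
the commutator estimate for spread operators. In Section 4 we transfer Anderson's matrices to Banach spaces
and obtain Theorem \ref{finite-main}. The other theorems are proved in Section 5.

\section{Finite rank projections and compressions}

\subsection{Copies, covers and $\LL_p$-spaces}

From now on $X$ is an infinite-dimensional real or complex Banach space, $1\leq p\leq\infty$, and $F$ stands for
a nonzero finite-dimensional normed space over the same field. By $\B(X)$, $\K(X)$ and $\F(X)$ we denote the
bounded, the compact and the finite rank operators on $X$. For $f\in X^*$ and $x\in X$ the operator $f\otimes x$
sends $y$ to $f(y)x$. Projections $P,Q$ are {\sl disjoint} if $PQ=QP=0$.

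For a finite set $\Gamma$ we write $\ell_p^\Gamma(F)$ for the $\ell_p$-sum of copies of $F$
indexed by $\Gamma$. We will use the Schur test: if the norms of the entries of an operator matrix sum to at most
$s$ in each row and in each column, then the matrix has norm at most $s$ between the
corresponding $\ell_p$-sums.

A {\sl copy} of $F$ is a pair $(U,V)$ of operators $U:X\rightarrow F$ and $V:F\rightarrow X$ with
$UV=I_F$. In this case $VU$ is a finite rank projection and $\tr(TVU)=\tr(UTV)$ for $T\in\B(X)$.
The copy {\sl avoids} $S\in\F(X)$ if $US=0$ and $SV=0$.

Any $S_1,\dots,S_k\in\F(X)$ are covered by a single finite rank projection $\Pi$. Indeed,
let $Y$ be the intersection of their kernels, and let $E$ be a finite-dimensional subspace which contains their
ranges and satisfies $E+Y=X$. Project onto $E$ along a closed complement of $E\cap Y$ in $Y$.
A projection covering $\Pi$ covers each $S_i$, and a copy avoiding $\Pi$ avoids each $S_i$.
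So in statements about covering or avoiding an arbitrary $S\in\F(X)$ we may assume that $S$ is a
projection, and we may apply these statements to finitely many operators at once.

The space $X$ has the {\sl $\pi$-property} if there is $\lambda$ such that each of its finite-dimensional
subspaces lies in the range of a finite rank projection of norm at most $\lambda$.
The argument in the next lemma comes from \cite{jrz}.

\begin{lemma}\label{covers}
If $X$ has the $\pi$-property and $X^*$ has the bounded approximation property, then $X$ has bounded covers.
In particular, spaces with a shrinking basis have bounded covers.
\end{lemma}

\begin{proof}
Let $S\in\F(X)$. There is a finite rank operator on $X^*$ which is the identity on the range of $S^*$
and whose norm is bounded independently of $S$. By local reflexivity it can be taken to be
an adjoint operator (see Section 3 of \cite{jrz}). So we have $R\in\F(X)$ with $SR=S$ and $\|R\|\leq\lambda$, where
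$\lambda$ depends only on $X$. Increasing $\lambda$ if necessary, take a finite rank projection $P$ with
$\|P\|\leq\lambda$, $PS=S$ and $PR=R$. Define $Q\in\F(X)$ by
$$I-Q=(I-R)(I-P).$$
Since $(I-P)(I-R)=I-P$, this is a projection. It covers $S$, and $\|Q\|\leq 2\lambda+\lambda^2$.
\end{proof}

\begin{proposition}\label{lp-properties}
Every infinite-dimensional $\LL_p$-space has bounded covers and is locally $p$-divisible.
\end{proposition}

\begin{proof}
We use two facts from Theorem III of \cite{lr}. First, there is $\rho$ such that each
finite-dimensional subspace of $X$ lies in a subspace which is $\rho$-isomorphic to some $\ell_p^m$ and is the
range of a projection of norm at most $\rho$. Second, $X^*$ is an $\LL_q$-space for the conjugate
exponent $q$. So $X$ and $X^*$ have the $\pi$-property, and Lemma \ref{covers} applies.

As $X$ is infinite-dimensional, the first fact also gives $\gamma(\ell_p^m)\leq\rho^2$ for all $m$. Let $(U,V)$ be a
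copy of $F$. Applying the first fact to $V(F)$, we factor $I_F$ through some $\ell_p^m$ with the
product of the norms at most $\rho\|U\|\|V\|$. The identity of $\ell_p^N(F)$ then factors through
$\ell_p^{Nm}$ with the same bound. Hence $\gamma(\ell_p^N(F))\leq\rho^3\gamma(F)$.
\end{proof}

A space with bounded covers has the approximation property. So on such a space
$\K(X)$ is the norm closure of $\F(X)$.

\subsection{Copies with zero compression}

\begin{lemma}\label{avoid}
Suppose that $\gamma(\ell_p^N(F))<\mu$ for all $N$. For every $S\in\F(X)$ there is a copy $(U,V)$ of $F$
which avoids $S$ and satisfies $\|V\|\leq1$ and $\|U\|\leq3\mu$.
\end{lemma}

\begin{proof}
We may assume that $S$ is a projection. A copy of $\ell_p^N(F)$ provides operators $U_i:X\rightarrow F$ and
$V_i:F\rightarrow X$ for $i\leq N$ with $U_iV_j=\delta_{ij}I_F$, $\|V_i\|\leq1$ and $\|U_i\|\leq\mu$. The pairs
$(U_iS,SV_i)$ belong to a bounded subset of a finite-dimensional space, and this set does not depend on $N$.
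So, given $\eta>0$, for large $N$ there are $i\neq j$ with
$$\|(U_i-U_j)S\|\leq\eta,\qquad \|S(V_i-V_j)\|\leq\eta.$$
Put $U'=\frac12(U_i-U_j)(I-S)$ and $V=(I-S)(V_i-V_j)$. Then $\|U'\|\leq\mu+\eta$, $\|V\|\leq2+\eta$ and
$\|U'V-I_F\|\leq\eta^2$. For small $\eta$ the pair $((U'V)^{-1}U',V)$ is a copy which avoids $S$, and
the product of its norms is at most $3\mu$. It remains to rescale.
\end{proof}

\begin{definition}
Let $T\in\B(X)$ and let $Q$ be a finite rank projection. A copy $(U,V)$ is {\sl $T$-null over $Q$} if
$$UQ=0,\quad QV=0,\quad UTQ=0,\quad QTV=0,\quad UTV=0.$$
\end{definition}

It is important that the last equality is exact. The next lemma achieves it even when $T$ is a
strictly positive operator on a Hilbert space, in which case $VU$ cannot be an orthogonal projection.

\begin{lemma}\label{null}
Suppose that $\gamma(\ell_p^N(F))<\mu$ for all $N$ and that $T$ is a norm limit of finite rank operators.
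For every finite rank projection $Q$ there is a copy $(U,V)$ of $F$ which is $T$-null over $Q$ and satisfies
$\|V\|\leq1$ and $\|U\|\leq4\mu$.
\end{lemma}

\begin{proof}
If $T$ has finite rank, it is enough to avoid $Q$ and $T$. So suppose that it does not, and let $\Pi$ be a finite
rank projection covering $Q$, $TQ$ and $QT$. The operator $(I-\Pi)T(I-\Pi)$ has infinite rank, so $I_F$ factors through it.
This gives $U_1:X\rightarrow F$ and $V_1:F\rightarrow X$ such that
$$U_1\Pi=0,\qquad \Pi V_1=0,\qquad U_1TV_1=I_F.$$
We have no control of their norms, but they stay fixed in what follows.

Let $\varepsilon>0$ and choose $T'\in\F(X)$ with $\|T-T'\|\leq\varepsilon^2$. By Lemma \ref{avoid} there is a
copy $(U_2,V_2)$ of $F$ with $\|V_2\|\leq 1$ and $\|U_2\|\leq3\mu$ which avoids
$\Pi$, $T'$, $V_1U_1$ and $TV_1U_1T$. As $U_1$ and $U_1T$ are
onto while $V_1$ and $TV_1$ are one-to-one, we get
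$$U_2V_1=U_1V_2=U_2TV_1=U_1TV_2=0.$$
The operator $R=U_2TV_2=U_2(T-T')V_2$ has norm at most $3\mu\varepsilon^2$. Put
$$U'=U_2+\varepsilon U_1,\qquad V=V_2-\varepsilon^{-1}V_1R.$$
Then $U'TV=R-R=0$ and $U'V=I_F-U_1V_1R$, and also $U'\Pi=0$ and $\Pi V=0$. The norms of $U'-U_2$, $V-V_2$ and
$U'V-I_F$ tend to zero with $\varepsilon$. So for small $\varepsilon$ a rescaling of
$((U'V)^{-1}U',V)$ is as required.
\end{proof}

Since $\ell_p^M(\ell_p^N(F))=\ell_p^{MN}(F)$, we obtain:

\begin{corollary}\label{null-uniform}
Suppose that $X$ has bounded covers and is locally $p$-divisible. There is $L_0$ such that for all $T\in\K(X)$,
all $F$ and $N$, and every finite rank projection $Q$, there is a copy $(U,V)$ of $\ell_p^N(F)$ which is $T$-null over $Q$ and
satisfies $\|V\|\leq1$ and $\|U\|\leq L_0\gamma(F)$.
\end{corollary}

\subsection{Projections with a fixed trace}

In this subsection $X$ is locally $p$-divisible and has bounded covers with constant $\lambda$,
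and $L_0$ is as in Corollary \ref{null-uniform}.

\begin{lemma}\label{trace-approx}
There is $L_1$ such that for every $T\in\K(X)$ there is a scalar $t$ with the following property.
For all $S\in\F(X)$ and $\delta>0$ some finite rank projection $Q$ covers $S$ and satisfies
$\|Q\|\leq L_1$ and $|\tr(TQ)-t|<\delta$.
\end{lemma}

\begin{proof}
For $S\in\F(X)$ let $D(S)$ be the set of all values $\tr(TQ)$, where $Q$ is a finite rank projection covering $S$ and
$\|Q\|\leq\lambda$. Every finite intersection of sets of this form contains another one.
So if some compact set of scalars meets every $D(S)$, then the closures of these sets have a common point, which we take as $t$.

Suppose that there is no such compact set. We show that $t=0$ works. Given $S$, take a finite rank projection
$Q_1$ covering $S$ with $\|Q_1\|\leq\lambda$. By our assumption there is a finite rank projection $Q_2$
covering $Q_1$ with $\|Q_2\|\leq\lambda$ and $|\tr(TQ_2)|>2|\tr(TQ_1)|$. Put $P=Q_2-Q_1$. Then $\tr(TP)\neq0$, and
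$$s=-\tr(TQ_1)/\tr(TP)$$
satisfies $|s|\leq1$. Let $F=P(X)$ and let $\iota:F\rightarrow X$ be the inclusion. We have $\gamma(F)\leq2\lambda$.
Let $(U_0,V_0)$ be a copy of $F$ which is $T$-null over $Q_2$, as in Corollary \ref{null-uniform}, and put
$$U=sP+(1-s)U_0,\qquad V=\iota+V_0.$$
This is a copy of $F$ which avoids $Q_1$, and $UTV=sPT\iota$. So $Q=Q_1+VU$ is a projection which covers $S$, and
$\tr(TQ)=\tr(TQ_1)+s\tr(TP)=0$. Finally $\|Q\|\leq\lambda+2(2\lambda+4\lambda L_0)$, and we take this number as $L_1$.
\end{proof}

\begin{proposition}\label{trace-exact}
There is $L_2$ such that for every $T\in\K(X)$ of infinite rank there is a scalar $t$ with the following property.
For all $S\in\F(X)$ and $\varepsilon>0$ some finite rank projection $Q$ covers $S$ and satisfies
$$\|Q\|\leq L_2,\qquad \tr(TQ)=t,\qquad \|T-QT\|\leq\varepsilon,\qquad \|T-TQ\|\leq\varepsilon.$$
\end{proposition}

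\begin{proof}
Let $t$ be given by Lemma \ref{trace-approx} and put $L_2=L_0+L_1+1$. We may assume that $S$ is a projection.
Since $(I-S)T(I-S)\neq0$, there are $x\in X$ and $f\in X^*$ with $Sx=0$, $f\circ S=0$ and $f(Tx)=1$. Choose
$T'\in\F(X)$ with $(1+L_2)\|T-T'\|\leq\varepsilon/2$, and a finite rank projection $\Pi$ covering $S$, $T'$ and
$f\otimes x$. A copy of the scalar field which is $T$-null over $\Pi$ gives $u\in X$ and $g\in X^*$ such that
$\|g\otimes u\|\leq L_0$, $g(u)=1$, $\Pi u=0$, $g\circ\Pi=0$ and
$$g(x)=f(u)=g(Tx)=f(Tu)=g(Tu)=0.$$

By Lemma \ref{trace-approx} there is a finite rank projection $Q'$ covering $\Pi$ and $g\otimes u$ such that
$\|Q'\|\leq L_1$ and $\delta=\tr(TQ')-t$ is as close to zero as we wish. Choose scalars $\alpha,\beta$ with
$|\alpha|=|\beta|$ and $\alpha\beta=\delta/(1-\delta f(x))$, and put
$$R=\frac{(g+\beta f)\otimes(u+\alpha x)}{1+\alpha\beta f(x)}.$$
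This is a rank one projection which is covered by $Q'$ and disjoint from $S$. Moreover
$\tr(TR)=\alpha\beta/(1+\alpha\beta f(x))=\delta$. So $Q=Q'-R$ is a projection which covers $S$ and satisfies $\tr(TQ)=t$.

As $\delta\rightarrow0$ the projection $R$ tends to $g\otimes u$, which annihilates $T'$ on both sides.
For small $\delta$ we therefore have $\|Q\|\leq L_2$ and $\|RT'\|,\|T'R\|\leq\varepsilon/2$. Since $(I-Q)T'=RT'$ and
$T'(I-Q)=T'R$, the last two required inequalities follow from the choice of $T'$.
\end{proof}

\section{A commutator lemma for spread operators}

For a positive integer $N$ define $j:F\rightarrow\ell_p^N(F)$ and $q:\ell_p^N(F)\rightarrow F$ by
$$j(x)=N^{-1/p}(x,\dots,x),\qquad q(x_1,\dots,x_N)=N^{1/p-1}(x_1+\dots+x_N).$$
These are contractions and $qj=I_F$. For $A\in\B(F)$ every entry of the $N\times N$ operator matrix $jAq$ equals $A/N$.

\begin{lemma}\label{spread}
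Let $A\in\B(F)$ have trace zero. There are $N$ and $b,c\in\B(\ell_p^N(F))$ such that
$$jAq=[b,c],\qquad \|b\|\leq3,\qquad \|c\|\leq49\|A\|.$$
\end{lemma}

\begin{proof}
We may assume that $A\neq0$. Over any field a matrix of trace zero is a commutator (\cite{am}). So
$A=[b_0,c_0]$, where $\|b_0\|\leq1$. Fix $n$ with $12\|c_0\|/n\leq\|A\|$ and put $N=2n^2$. On $G=\ell_p^2(F)$ consider
$$A'=\frac12\begin{pmatrix}A&A\\A&A\end{pmatrix},\quad
b'=\frac12\begin{pmatrix}b_0&b_0\\b_0&b_0\end{pmatrix},\quad
c'=\begin{pmatrix}c_0&0\\0&c_0\end{pmatrix},\quad
J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.$$
We have $A'=[b',c']$, $\|A'\|\leq\|A\|$ and $\|b'\|\leq1$. The isometry $J$ commutes with $c'$ and satisfies $J^2=-I$.

For a complex number $\zeta$ put $h(\zeta)=(\operatorname{Re}\zeta)I+(\operatorname{Im}\zeta)J$. Over either field $h$ is a
homomorphism of real algebras, and $\|h(\zeta)\|\leq\sqrt2|\zeta|$. Each $Y\in\B(G)$ is the sum of
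$Y_+=(Y-JYJ)/2$, which commutes with $J$, and $Y_-=(Y+JYJ)/2$, which anticommutes with $J$. Hence
$$h(\zeta)Y-Yh(\xi)=h(\zeta-\xi)Y_++h(\zeta-\bar\xi)Y_-.$$
Let $\zeta\neq\xi$ lie in the upper half-plane. Then $|\zeta-\bar\xi|\geq|\zeta-\xi|$. So the above map of $Y$ has the inverse
$Y\mapsto h(\zeta-\xi)^{-1}Y_++h(\zeta-\bar\xi)^{-1}Y_-$, whose norm is at most $3/|\zeta-\xi|$.

Let $\Gamma=\{(k+il)/n:1\leq k,l\leq n\}$ and identify $\ell_p^N(F)$ with $\ell_p^\Gamma(G)$. Then all entries of $jAq$
equal $A'/n^2$. Let $b$ be the diagonal matrix with the entries
$$b_\zeta=h(\zeta)+\frac{b'}{12n}\qquad(\zeta\in\Gamma).$$
Clearly $\|b\|\leq3$. The diagonal entries of $c$ are $c_{\zeta\zeta}=12c'/n$. They satisfy $[b_\zeta,c_{\zeta\zeta}]=A'/n^2$ and
$\|c_{\zeta\zeta}\|\leq\|A\|$. For distinct $\zeta,\xi\in\Gamma$ the map $Y\mapsto b_\zeta Y-Yb_\xi$ differs from the map
considered above by at most $1/(6n)\leq|\zeta-\xi|/6$ in norm. So it has an inverse of norm at most $6/|\zeta-\xi|$, and there is
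$c_{\zeta\xi}$ with
$$b_\zeta c_{\zeta\xi}-c_{\zeta\xi}b_\xi=\frac{A'}{n^2},\qquad \|c_{\zeta\xi}\|\leq\frac{6\|A\|}{n^2|\zeta-\xi|}.$$
Thus $[b,c]=jAq$.

For a fixed $\zeta$ and $1\leq r<n$ at most $8r$ points of $\Gamma$ are at distance $r/n$ from $\zeta$ in the
maximum metric. Consequently $\sum_{\xi\neq\zeta}|\zeta-\xi|^{-1}\leq8n^2$, and the Schur test gives $\|c\|\leq49\|A\|$.
\end{proof}

The choice of a planar grid as the spectrum of one factor is taken from \cite{jos}. The operator $J$ serves only
to make the argument work over the reals. Note that we have no useful bound on $N$. None is needed, because the
estimate in Corollary \ref{null-uniform} does not depend on $N$.

\section{Anderson's matrices and finite rank operators}

The matrices $Z$ and $W$ below are, up to notation, those of \cite{anderson}. We include the verification of their
commutator, as we also need some estimates. Let $\Omega$ be the set of pairs $(i,j)$ of
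nonnegative integers, and let $e_{ij}$ be the corresponding unit vectors. Define $\Omega\times\Omega$ matrices by
$$a_1e_{ij}=\sqrt i\,e_{i-1,j},\qquad a_2e_{ij}=\sqrt j\,e_{i,j-1},\qquad De_{ij}=\frac{e_{ij}}{i+j+1}.$$
Let $a_1^*,a_2^*$ be the transposes of $a_1,a_2$, and put
$$Z=D(a_2+a_1^*),\qquad W=D(a_2^*-a_1).$$

Partition $\Omega$ into the finite sets $\Omega_k=\{(i,j):2^k\leq i+j+1<2^{k+1}\}$ for $k\geq0$, so that $\Omega_0=\{(0,0)\}$.
For a scalar matrix $Y$ let $s(Y)$ be the supremum of the $\ell_1$-norms of its rows and columns. This quantity is submultiplicative.
For an $\Omega\times\Omega$ matrix $Y$ let $Y_{kl}$ be its $\Omega_k\times\Omega_l$ block, and put $\nu(Y)=\sum_{k,l}s(Y_{kl})$.

\begin{lemma}\label{matrices}$ $
\begin{enumerate}
\item $[Z,W]$ is the coordinate projection onto $e_{00}$.
\item $\nu(Z)$ and $\nu(W)$ are finite.
\item $r(z)=1+\sum_{n\geq1}\nu(Z^n)z^{-n}$ is finite for every $z>0$.
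\end{enumerate}
\end{lemma}

\begin{proof}
Since $a_1Da_2=a_2Da_1$ and $a_1^*Da_2^*=a_2^*Da_1^*$, we have
$$[Z,W]=D\big((a_1Da_1^*+a_2Da_2^*)-(a_1^*Da_1+a_2^*Da_2)\big).$$
Let $m=i+j$. The first inner bracket multiplies $e_{ij}$ by $((i+1)+(j+1))/(m+2)=1$. The second multiplies it by $(i+j)/m=1$ if
$m>0$ and by $0$ if $m=0$. This proves (1).

Each row and each column of $Z$ and of $W$ has at most two nonzero entries. Those in the column $(i,j)$ have
modulus at most $\max(1,i+j)^{-1/2}$. So $s(Z_{kl})$ and $s(W_{kl})$ are at most $2\cdot2^{(1-l)/2}$, and they vanish for
$|k-l|>1$. This proves (2).

A nonzero entry of $Z$ in the column $(i,j)$ lies in the row $(i,j-1)$ or $(i+1,j)$. Thus $Z$ increases
$i-j$ by one, and the entry is at most $\max(1,|i-j|)^{-1/2}$. Among any $n$ consecutive integers there
are $\lfloor n/2\rfloor$ nonzero ones of the same sign. A row sum or a column sum of $Z^n$ consists of at most $2^n$
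nonzero products of entries of $Z$, so
$$s(Z^n)\leq 2^n(\lfloor n/2\rfloor!)^{-1/2}.$$
Block multiplication of $Z\cdot Z^n\cdot Z$ gives $\nu(Z^{n+2})\leq\nu(Z)^2s(Z^n)$, and (3) follows.
\end{proof}

Put $a=\max(\nu(Z),\nu(W))$. The summability in (2) lets us use $Z$ and $W$ in spaces with no unconditional structure.

\begin{proposition}\label{anderson-block}
Let $M\geq1$. For $k\geq0$ let $(U_k,V_k)$ be a copy of $\ell_p^{\Omega_k}(F)$ with $\|V_k\|\leq1$ and $\|U_k\|\leq M$, and suppose
that the projections $E_k=V_kU_k$ are pairwise disjoint. For every $A\in\B(F)$ there are $B_0,C_0\in\K(X)$ such that
\begin{enumerate}
\item $[B_0,C_0]=V_0AU_0$, $\|B_0\|\leq aM$ and $\|C_0\|\leq aM\|A\|$;
\item for every $z>0$ the operator $I-B_0/z$ has an inverse of norm at most $Mr(z)$;
\item every projection disjoint from all $E_k$ annihilates $B_0$ and $C_0$ on both sides.
\end{enumerate}
\end{proposition}

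\begin{proof}
For a matrix $Y$ with $\nu(Y)<\infty$ and for $H\in\B(F)$ put
$$\Phi(Y,H)=\sum_{k,l}V_k(Y_{kl}\otimes H)U_l,$$
where $Y_{kl}\otimes H$ is obtained by multiplying each entry of $Y_{kl}$ by $H$.
By the Schur test this series of finite rank operators converges absolutely, and $\|\Phi(Y,H)\|\leq M\nu(Y)\|H\|$. Disjointness
gives $U_kV_l=0$ for $k\neq l$, so $\Phi(Y,H)\Phi(Y',H')=\Phi(YY',HH')$. Take $B_0=\Phi(Z,I_F)$ and $C_0=\Phi(W,A)$. Item (1) follows
from Lemma \ref{matrices} (1), and item (2) follows from Lemma \ref{matrices} (3) and the Neumann series. Item (3) holds because
$V_k=E_kV_k$ and $U_k=U_kE_k$.
\end{proof}

\begin{theorem}\label{finite-main}
If $X$ contains uniformly complemented copies of the spaces $\ell_p^N$ for some
$1\leq p\leq\infty$, then every finite rank operator on $X$ is a commutator of two compact operators.
\end{theorem}

\begin{proof}
The hypothesis means that $\sup_N\gamma(\ell_p^N)<\infty$. Let $0\neq T\in\F(X)$, let $Q$ be a finite rank projection covering $T$, and
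put $F=Q(X)$. Let $U_0=Q$ and let $V_0$ be the inclusion of $F$. The space $\ell_p^N(F)$ is isomorphic to $\ell_p^{N\dim F}$ with a constant
independent of $N$, so there is $\mu$ with $\gamma(\ell_p^N(F))<\mu$ for all $N$. By Lemma \ref{avoid} we can choose recursively copies $(U_k,V_k)$ of
$\ell_p^{\Omega_k}(F)$ for $k\geq1$ which avoid $V_lU_l$ for all $l<k$. Now apply Proposition \ref{anderson-block} with
$M=\max(\|Q\|,3\mu)$ and $A=T|_F$, noting that $V_0AU_0=T$.
\end{proof}

By the theorems of Figiel and Tomczak-Jaegermann \cite{ft} and Pisier \cite{pisier}, the hypothesis holds with $p=2$ for every
infinite-dimensional space of nontrivial type.

\section{Compact operators as commutators}

In the next proposition $X$ has bounded covers and is locally $p$-divisible. We put $L=\max(1,L_0,L_2)$, where $L_0$ and $L_2$
come from Corollary \ref{null-uniform} and Proposition \ref{trace-exact}, and we put $M_n=L(20L)^n$. The point is that
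these bounds are known before the numbers $\varepsilon_n$ are chosen.

\begin{proposition}\label{decomposition}
Let $T\in\K(X)$ have infinite rank and let $\varepsilon_n>0$ for $n\geq0$. There are a space $F$, copies $(U_k,V_k)$ of
$\ell_p^{\Omega_k}(F)$ for $k\geq0$ with $\|V_k\|\leq1$ and $\|U_k\|\leq L^2$, and finite rank projections $P_n$ for $n\geq1$, such that
all the projections $E_k=V_kU_k$ and $P_n$ are pairwise disjoint and the following hold,
where $Q_0=E_0$ and $Q_n=Q_{n-1}+P_n+E_n$:
\begin{enumerate}
\item $\|P_n\|\leq M_n$ and $\|Q_n\|\leq M_n$;
\item $\|T-Q_nT\|\leq\varepsilon_n$ and $\|T-TQ_n\|\leq\varepsilon_n$;
\item $Q_nTQ_n-Q_{n-1}TQ_{n-1}=P_nTP_n+Q_{n-1}TP_n+P_nTQ_{n-1}$;
\item $P_nTP_n=[b_n,c_n]$ for some operators $b_n,c_n$ covered by $P_n$ with $\|b_n\|\leq3M_n$ and
$\|c_n\|\leq49M_n^2\varepsilon_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the scalar from Proposition \ref{trace-exact}. We proceed by recursion and maintain in addition the
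equality $\tr(TQ_n)=t$. Let $Q_0$ be a nonzero projection given by that proposition for $\varepsilon_0$. Put $F=Q_0(X)$ and $U_0=Q_0$, and let
$V_0$ be the inclusion. Note that $\gamma(F)\leq L$.

Suppose that $Q_{n-1}$ has been constructed. Proposition \ref{trace-exact} gives a finite rank projection $Q'$
which covers $Q_{n-1}$, has larger rank, and satisfies
$$\|Q'\|\leq L,\qquad \tr(TQ')=t,\qquad \|T-Q'T\|,\ \|T-TQ'\|\leq\frac{\varepsilon_n}{1+M_n}.$$
Put $P'=Q'-Q_{n-1}$ and $F'=P'(X)$. Let $\iota$ be the inclusion of $F'$, and let $A=P'T\iota\in\B(F')$. Then
$\gamma(F')\leq\|P'\|\leq2M_{n-1}$ and $\tr A=t-t=0$. Since $P'=P'(I-Q_{n-1})$, we also have $\|A\|\leq M_n\varepsilon_{n-1}$.

Apply Lemma \ref{spread} to $A$, obtaining $N$, $j$, $q$, $b$ and $c$. By Corollary \ref{null-uniform} there is a copy
$(U',V')$ of $\ell_p^N(F')$ which is $T$-null over $Q'$, with $\|V'\|\leq1$ and $\|U'\|\leq2LM_{n-1}$. Define
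$$U=jP'+(I-jq)U',\qquad V=\iota q+V'(I-jq).$$
Using $qj=I_{F'}$ and the equalities which define a $T$-null copy, we get
$$UV=I,\qquad UTV=jAq,\qquad VU=P'+V'(I-jq)U'.$$
Moreover $\|V\|\leq3$ and $\|U\|\leq6LM_{n-1}$, so $\|U\|\|V\|\leq18LM_{n-1}\leq M_n$. Put
$$P_n=VU,\qquad b_n=VbU,\qquad c_n=VcU.$$
Then (4) holds and $\tr(TP_n)=0$. The projection $P_n$ is disjoint from $Q_{n-1}$, and
$Q_{n-1}+P_n=Q'+V'(I-jq)U'$ covers $Q'$.

Finally let $(U_n,V_n)$ be a copy of $\ell_p^{\Omega_n}(F)$ which is $T$-null over $Q_{n-1}+P_n$, with $\|V_n\|\leq1$ and
$\|U_n\|\leq L^2$. Then $E_n$ is disjoint from all the previous projections, and $E_nTQ_n=Q_nTE_n=0$. This gives (3) and
$\tr(TQ_n)=t$. For (1) note that
$$\|Q_n\|\leq M_{n-1}+18LM_{n-1}+L^2\leq M_n.$$
As $Q_n$ covers $Q'$, we have $I-Q_n=(I-Q_n)(I-Q')=(I-Q')(I-Q_n)$, which yields (2).
\end{proof}

\begin{theorem}\label{general-main}
Let $X$ be an infinite-dimensional Banach space which has bounded covers and is locally
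$p$-divisible for some $1\leq p\leq\infty$. There is a constant $K$ such that every compact
operator $T$ on $X$ equals $[B,C]$ for some compact operators $B,C$ on $X$ with
$\|B\|\|C\|\leq K\|T\|$.
\end{theorem}

\begin{proof}
We may assume that $\|T\|=1$. If $T$ has finite rank, we repeat the proof of Theorem \ref{finite-main}, in which
$\|Q\|$ and $\mu$ can now be bounded in terms of $X$ alone. So let $T$ have infinite rank. For $n\geq1$ put
$$z_n=\frac{2^{-n}}{M_n},\qquad \rho_n=\frac{L^2r(z_n)}{z_n}\prod_{m=1}^{n-1}4M_m,\qquad
\varepsilon_{n-1}=\frac{2^{-n}}{600M_n^3\rho_n}.$$
Apply Proposition \ref{decomposition}. Then apply Proposition \ref{anderson-block} with $M=L^2$ and $A=U_0TV_0$ to obtain
compact $B_0,C_0$ with $[B_0,C_0]=Q_0TQ_0$. For $n\geq1$ let
$$d_n=\frac{b_n}{12M_n\rho_n},\qquad B_n=z_nP_n+d_n.$$
We have $\|d_n\|\leq1/(4\rho_n)\leq z_n/4$ and $\|B_n\|\leq2^{1-n}$. So $B=\sum_{n\geq0}B_n$ is compact and $\|B\|\leq aL^2+2$.
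Each $P_n$ annihilates on both sides $C_0$ and all $B_m$ with $m\neq n$. In particular $B_mB_n=0$ for $m\neq n$, and
$[B,C_0]=Q_0TQ_0$.

Fix $n\geq1$ and put $B^{(n)}=B_0+\dots+B_{n-1}$. We claim that $R_n=(B^{(n)}-z_nI)^{-1}$ exists and that $\|R_n\|\leq\rho_n$.
Indeed,
$$I-B^{(n)}/z_n=\prod_{m=0}^{n-1}(I-B_m/z_n).$$
The factor with $m=0$ has an inverse of norm at most $L^2r(z_n)$. For $1\leq m<n$ we have $z_n\leq z_m/2$ and
$\|d_m\|\leq z_m/4$. So the inverse of the $m$-th factor exists and equals
$$(I-P_m)+z_n\big((z_n-z_m)I-d_m\big)^{-1}P_m.$$
Its norm is at most $1+3M_m\leq4M_m$, which proves the claim.

Since $\|R_n\|\|d_n\|\leq1/4$, we can define finite rank operators
$$Y_n=\sum_{k\geq0}R_n^{k+1}(Q_{n-1}TP_n)d_n^k,\qquad
Y_n'=-\sum_{k\geq0}d_n^k(P_nTQ_{n-1})R_n^{k+1}.$$
For $m\geq n$ we have $P_mR_n=R_nP_m=-P_m/z_n$, and $P_m$ is disjoint from $Q_{n-1}$. Hence $P_mY_n=0$ and $Y_n'P_m=0$ for such $m$.
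Also $Y_n=Y_nP_n$ and $Y_n'=P_nY_n'$. It follows that
\begin{align*}
[B,Y_n]&=(B^{(n)}-z_nI)Y_n-Y_nd_n=Q_{n-1}TP_n,\\
[B,Y_n']&=d_nY_n'-Y_n'(B^{(n)}-z_nI)=P_nTQ_{n-1}.
\end{align*}
As $P_n$ covers $c_n$, we also have $[B,12M_n\rho_nc_n]=[b_n,c_n]=P_nTP_n$. So by Proposition \ref{decomposition} (3) the operator
$C_n=12M_n\rho_nc_n+Y_n+Y_n'$ satisfies
$$[B,C_n]=Q_nTQ_n-Q_{n-1}TQ_{n-1}.$$

By Proposition \ref{decomposition} (1) and (2), and because $P_n$ is disjoint from $Q_{n-1}$, both $Q_{n-1}TP_n$ and
$P_nTQ_{n-1}$ have norm at most $M_n^2\varepsilon_{n-1}$. Thus $\|Y_n\|,\|Y_n'\|\leq2\rho_nM_n^2\varepsilon_{n-1}$, and
$$\|C_n\|\leq(588+4)M_n^3\rho_n\varepsilon_{n-1}\leq2^{-n}.$$
So $C=\sum_{n\geq0}C_n$ is compact and $\|C\|\leq aL^4+1$. Since
$\|T-Q_nTQ_n\|\leq(1+M_n)\varepsilon_n\rightarrow0$, we conclude that
$[B,C]=\lim_nQ_nTQ_n=T$.
\end{proof}

\begin{theorem}\label{lp-main}
Let $X$ be an infinite-dimensional $\LL_p$-space, where $1\leq p\leq\infty$. There is a constant
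$K$ such that every compact operator $T$ on $X$ equals $[B,C]$ for some compact
operators $B,C$ on $X$ with $\|B\|\|C\|\leq K\|T\|$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{lp-properties} with Theorem \ref{general-main}.
\end{proof}

\begin{corollary}\label{other-spaces}
The conclusion of Theorem \ref{general-main} holds when $X$ is $\K(\ell_2)$, the Schatten class $S_p$, or
$L_p([0,1];L_q[0,1])$, where $1<p,q<\infty$.
\end{corollary}

\begin{proof}
These spaces have shrinking bases, so they have bounded covers by Lemma \ref{covers}. Each of them contains $1$-complemented
isometric copies of $\ell_p^N(X)$ for all $N$, with $p=\infty$ in the case of $\K(\ell_2)$. This implies local $p$-divisibility.
\end{proof}

\begin{theorem}\label{ah-main}
Let $X$ be an infinite-dimensional $\LL_\infty$-space whose Calkin algebra is commutative.
An operator on $X$ is a commutator if and only if it is compact. In particular this holds for
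$\mathfrak X_{AH}$, which is therefore a Wintner space.
\end{theorem}

\begin{proof}
Commutators are compact because $\B(X)/\K(X)$ is commutative, and the converse is Theorem \ref{lp-main}. By \cite{ah} the space
$\mathfrak X_{AH}$ is an $\LL_\infty$-space whose Calkin algebra is one-dimensional. So the operators on it which are not commutators are exactly
the operators $\lambda I+S$ with $\lambda\neq0$ and $S$ compact.
\end{proof}

The first part of Theorem \ref{ah-main} also determines the commutators on the spaces $\mathfrak X_k$ of Tarbard \cite{tarbard}
and on the spaces of Motakis \cite{motakis} whose Calkin algebras have the form $C(K)$. Tarbard observed that
all commutators on $\mathfrak X_2$ are compact, and deduced that it is not a Wintner space. The theorem shows that on
these spaces there is no further obstruction.

\end{document}
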